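# The likelihood of a stochastic volatility model to all orders, with applications to model checks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the law of discretely observed prices in a stochastic volatility model has a closed-form expansion to every order, although volatility is latent. For each $k$ we construct a recursion of fixed dimension whose likelihood is within $O(n\Delta^k)$ of the true one in total variation, up to the probability that the state leaves a region where the coefficients are regular. Here $n$ is the sample size and $\Delta$ the sampling interval. Several assets, leverage and dependence on time and price are allowed, provided that the spot covariance matrix locally determines the latent factors. For one-factor models on a fixed time span, a GARCH likelihood with three explicit corrections already suffices. We obtain goodness-of-fit tests with a guaranteed level, and the exact limit of the power with which a diffusion can be told from its GARCH approximation.

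## 1. Introduction

A stochastic volatility model couples log prices $X\in\mathbb R^d$ with unobserved factors $V\in\mathbb R^p$ through
$$
dX_t=\mu\,dt+\sigma\,dW_t,\qquad dV_t=\nu\,dt+\beta\,dW_t+\eta\,dW'_t. \tag{1.1}
$$
The Brownian motions $W$ and $W'$ are independent, of dimensions $d$ and $p$, and the coefficients are functions of $(t,X_t,V_t)$. The best-known example is the model of Heston [15], where $d=p=1$, $V=\log\sigma^2$ and
$$
d\sigma_t^2=b(\bar v-\sigma_t^2)\,dt+\xi\sigma_t\big(\rho\,dW_t+\sqrt{1-\rho^2}\,dW'_t\big). \tag{1.2}
$$

The data are $X_0,X_\Delta,\dots,X_{n\Delta}$. Their density is an integral over the latent path, and much of the statistical theory has been built to get around this. Estimation has relied on moments of realised variance [8], on contrast functions [13, 14, 16] and on option prices as proxies for $V$ [3]. Vetter [25] names the inaccessible law of the increments as an obstacle to likelihood theory and points to a shortage of tools for model validation. His estimator of integrated volatility of volatility leads to a goodness-of-fit test whose bootstrap calibration is left without proof. Further nonparametric tests were given by Bull [10]. These methods use selected features of the data rather than their law.

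Several lines of work approach the law itself. If the whole state is observed, the expansions of Aït-Sahalia [1, 2] give the likelihood in closed form. For latent states one can simulate [18], or propagate finitely many conditional moments [4, 6, 24]. Closest to our aim is the paper of Aït-Sahalia, Li and Li [4], which constructs a closed-form recursion and proves its convergence as the sampling interval shrinks. We know of no bound for such a recursion that controls the joint law of a sample whose size grows like $1/\Delta$ or faster. This regime is delicate, because the filter remembers about $\Delta^{-1/2}$ observations and errors accumulate over all $n$.

A related literature concerns tracking. Nelson and Foster [21] found the ARCH recursion that follows a latent volatility best to first order. The same update underlies score-driven models [11, 19]. Expansions of nonlinear filters for a signal in small additive white noise go back to [17, 22]. We will see that first-order optimal tracking does not give the correct likelihood.

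Our main result is that the law of the data is finite-dimensional to every order. For each $k$, a recursion whose dimension depends only on $k$ and $p$ reproduces the likelihood and the filter with error $O(n\Delta^k)$, apart from an exit probability. The bound is non-asymptotic, covers long time spans and requires no ergodicity. The recursion attaches a polynomial correction to a Gaussian filter of Nelson–Foster type. Corrections of this kind are an old idea [24]. The new point is that, at high frequency, their coefficients obey a contraction in a norm that forces geometric decay in the degree.

Section 2 gives the construction and the main theorems. Section 3 applies them to model checks, Section 4 treats examples and Section 5 concludes. All proofs are in the Appendix.

## 2. Main results

We write $\phi$ for the standard normal density in any dimension, $\phi_\Pi$ for the centred normal density with covariance $\Pi$, and $\|\cdot\|_1$ for the total variation norm. Put $\Sigma=\sigma\sigma^\top$, $\Gamma=\eta\eta^\top$ and $\Sigma_l=\sigma^{-1}(\partial_{v_l}\Sigma)\sigma^{-\top}$. The score and the Fisher information for $V$ in one standardised return $z$ are
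$$
S_l(z)=\tfrac12\big(z^\top\Sigma_lz-\operatorname{tr}\Sigma_l\big),\qquad I_{ll'}=\tfrac12\operatorname{tr}(\Sigma_l\Sigma_{l'}),\qquad l,l'\le p.
$$

**Assumption 2.1.** Equation (1.1) has a solution, unique in law, from every starting point. There are a set $\mathcal D\subset\mathbb R^{d+p}$, a number $K\ge1$ and an integer $N$ such that, for $t\le n\Delta$ and within distance $1/K$ of $\mathcal D$:

- the coefficients and their partial derivatives up to order $N$ are bounded by $K$;
- the eigenvalues of $\Sigma$, $\Gamma$ and $I$ are at least $1/K$.

The initial price is known, and $V_0\sim\mathcal N(m_0,\Pi_0)$ with $(X_0,m_0)\in\mathcal D$. Either $\Pi_0=0$, or the eigenvalues of $\Pi_0$ lie in $[\sqrt\Delta/K,K\sqrt\Delta]$.

The condition on $I$ says that the spot covariance locally determines the factors. If $d=p=1$ and $V=\log\sigma^2$, then $I=1/2$, however $\nu,\beta,\eta$ depend on time, price and volatility. The null hypotheses in [25] specify the volatility of volatility in this way.

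The construction starts from a single transition. Fix $k\ge1$ and put $M=4k$ and $D=40k$. Evaluate the coefficients at a point $(t,x,m)$, start (1.1) at time $t$ in $(x,m+u)$, and define $(z,g)$ by
$$
X_{t+\Delta}-x=\mu\Delta+\sqrt\Delta\,\sigma z,\qquad V_{t+\Delta}-m-u=\nu\Delta+\sqrt\Delta\,(\beta z+\eta g). \tag{2.1}
$$
The density of $(z,g)$ has the small-time expansion
$$
\phi(z)\phi(g)\sum_{j+|\alpha|\le M}\Delta^{j/2}u^\alpha Q_{j\alpha}(z,g). \tag{2.2}
$$
The polynomials $Q_{j\alpha}$ are explicit in the coefficients and their derivatives at $(t,x,m)$; see Lemma A.1. Set $\bar Q_{j\alpha}(z,w)=\int Q_{j\alpha}(z,g+w)\phi(g)\,dg$.

Next comes a Gaussian filter. With all coefficients evaluated at $((i-1)\Delta,X_{(i-1)\Delta},m_{i-1})$, let
$$
\begin{aligned}
z_i&=\Delta^{-1/2}\sigma^{-1}\big(X_{i\Delta}-X_{(i-1)\Delta}-\mu\Delta\big),\\
m_i&=m_{i-1}+\nu\Delta+\sqrt\Delta\,\beta z_i+\Pi_{i-1}S(z_i),\\
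\Pi_i&=\Pi_{i-1}-\Pi_{i-1}I\,\Pi_{i-1}+\Delta\Gamma .
\end{aligned} \tag{2.3}
$$

The correction is a polynomial $a_i(\lambda)$ in $\lambda\in\mathbb R^p$, of degree at most $D$, with $a_0=1$. It represents the filter by the signed density $\pi_i=a_i(-\nabla)\phi_{\Pi_i}(\cdot-m_i)$. With $\Pi=\Pi_{i-1}$, define
$$
\begin{gathered}
\mathcal S_za(\lambda)=\sum_{j+|\alpha|\le M}\Delta^{j/2}\,\bar Q_{j\alpha}\big(z,\sqrt\Delta\,\eta^\top\lambda\big)\,(\Pi\lambda+\nabla)^\alpha a(\lambda),\\
E_z(\lambda)=-\lambda^\top\Pi S(z)+\tfrac12\lambda^\top\Pi I\Pi\lambda,\qquad
\mathcal T_za=\Big(\sum_{l\le M}\frac{E_z^l}{l!}\Big)\mathcal S_za .
\end{gathered} \tag{2.4}
$$
Writing $[\cdot]_D$ for truncation at degree $D$, the update and the approximate likelihood are
$$
\ell_i(z)=\mathcal T_za_{i-1}(0),\qquad a_i=\frac{[\mathcal T_{z_i}a_{i-1}]_D}{\ell_i(z_i)},\qquad
\hat f=\prod_{i=1}^n\frac{\phi(z_i)\,\ell_i(z_i)}{\Delta^{d/2}|\det\sigma|}. \tag{2.5}
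$$

Two safeguards make $\hat f$ a probability density. If $a(\Pi^{-1/2}s)=\sum_\alpha b_\alpha s^\alpha$, put
$$
\|a\|_\Pi^2=\sum_\alpha\alpha!\,\Delta^{-|\alpha|/20}\,b_\alpha^2. \tag{2.6}
$$
For $\Pi=0$ only constants occur, and their norm is the absolute value. Call step $i$ *regular* if $(X_{i\Delta},m_i)$ is within $1/(2K)$ of $\mathcal D$ and $\|a_i\|_{\Pi_i}\le2$. Let $\tau$ be the first step that is not regular.

- In $\hat f$ we replace $\ell_i$ by $(\ell_i\vee\frac12)/c_i$, where $c_i=\int(\ell_i\vee\frac12)\phi$. If $\ell_i(z_i)<\frac12$, we put $a_i=1$.
- Increments after step $\tau$ receive the standard normal density.

Let $R$ be the resulting law and $P$ the true law of the data.

**Theorem 2.2.** *For every $k$ there are $N$, $\delta>0$, $\Delta_0>0$ and $C$, depending only on $(k,d,p)$, with the following property. If $\Delta\le\Delta_0$ and Assumption 2.1 holds with $K\le\Delta^{-\delta}$, then*
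$$
\|P-R\|_1\le Cn\Delta^k+2\,\mathbb P\big((X_{i\Delta},V_{i\Delta})\notin\mathcal D\text{ for some }i\le n\big). \tag{2.7}
$$
*The same bound holds for $P(\tau\le n)$, and for every $i\le n$,*
$$
\mathbb E\Big[\big\|\mathcal L(V_{i\Delta}\mid X_0,\dots,X_{i\Delta})-\pi_i\big\|_1\,1_{\{\tau>i\}}\Big]\le Cn\Delta^k .
$$

**Remark 2.3.** The proof gives $1\le c_i\le1+C\Delta^k$, so these constants can be dropped. Then $\hat f$ takes $O(n)$ arithmetic operations and no numerical integration. We have not tried to minimise $M$ and $D$.

**Remark 2.4.** Since $\Pi_0=0$ is allowed, an arbitrary law of $V_0$ is covered by integrating $\hat f$ over $m_0$. The region $\mathcal D$ may grow as $\Delta\to0$. In particular, suppose that the coefficients are smooth, that $\Sigma$, $\Gamma$ and $I$ are positive definite everywhere, and that $n\Delta$ is fixed. Taking $k\ge2$ and slowly growing balls for $\mathcal D$ gives $\|P-R\|_1\to0$.

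A bound in total variation carries likelihood inference over directly. Consider a family of models with true likelihoods $f_\theta$ and approximations $\hat f_\theta$, and put $e=\sup_\theta\|P_\theta-R_\theta\|_1$.

**Corollary 2.5.** *(a) For every prior, parametric or not, the posteriors computed from $f$ and from $\hat f$ are at expected $\|\cdot\|_1$-distance at most $2e$ under the prior predictive law.*

*(b) Let $\hat\theta$ maximise $\hat f_\theta$ over a finite set $\Theta$ that contains the true value. For every $\vartheta>0$, with probability at least $1-|\Theta|e/\vartheta$,*
$$
f_{\hat\theta}\ge(1-2\vartheta)\max_{\theta\in\Theta}f_\theta .
$$

Since $k$ is arbitrary, (b) covers grids of any polynomial size whenever the exit probability in (2.7) is small enough.

On a fixed time span, far fewer terms are needed if the error only has to vanish. We now give them explicitly for one-factor models.

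**Assumption 2.6.** We have $d=p=1$ and $\Delta=1/n$. Further, $\sigma=e^{v/2}$, $\mu=e^{v/2}\bar\mu(v)$ and $\eta=\sqrt2\,\kappa(v)$. The functions $\bar\mu,\nu,\beta,\kappa$ depend on $v$ only and are bounded together with each of their derivatives, and $\inf\kappa>0$. Finally, $V_0\sim\mathcal N(m_0,2\kappa(m_0)n^{-1/2})$.

The initial variance is the steady state of (2.3). Let $H_j$ be the Hermite polynomials, so that $H_2(z)=z^2-1$, and put
$$
h_1=2\kappa\beta'-\kappa\beta-\kappa'\beta,\qquad h_2=\kappa\kappa'-\tfrac23\kappa^2 .
$$
Define $z_i$ as in (2.3), start from $F_0=G_0=0$, evaluate all coefficients at $m_{i-1}$, and let
$$
\begin{aligned}
e^{m_i}&=e^{m_{i-1}}\Big(1+n^{-1/2}\big(\beta z_i+\kappa H_2(z_i)\big)+n^{-1}\big(\nu+\tfrac12\beta^2+\kappa^2\big)\Big),\\
G_i&=(1-2\kappa n^{-1/2})\,G_{i-1}+n^{-1/4}\big(h_1z_i+h_2H_2(z_i)\big),\\
F_i&=(1-\kappa n^{-1/2})\,F_{i-1}+n^{-1/4}\,G_{i-1}H_2(z_i).
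\end{aligned} \tag{2.8}
$$
Let $P^{\mathrm G}$ be the GARCH law, under which the $z_i$ are independent and standard normal. Define $R^*$ by
$$
\frac{dR^*}{dP^{\mathrm G}}=\prod_{i=1}^n\big(1+n^{-1/2}B_i(z_i)\big),\qquad B_i=\tfrac12F_{i-1}H_2+\tfrac14\beta H_3+\tfrac14\kappa H_4, \tag{2.9}
$$
where $F_{i-1}$ is truncated at $\pm n^{1/8}$ inside $B_i$. Then $B_i\ge-Cn^{1/4}$, so $R^*$ is a probability measure for large $n$.

**Theorem 2.7.** *Under Assumption 2.6, $\|P-R^*\|_1=O(n^{-1/4+\delta})$ for every $\delta>0$.*

The term $H_3$ is the skewness due to leverage, and $H_4$ is the kurtosis due to the uncertainty about current volatility. The term $H_2$ corrects the GARCH variance by a quadratic function of past residuals.

**Remark 2.8.** Suppose that the four functions are merely smooth, that $\kappa>0$, and that $V$ does not explode. Then Theorem 2.7 holds with $o(1)$ in place of the rate, and Theorem 3.2 below is unchanged. If (2.8) or (2.9) ever yields a non-positive variance or density, the remaining increments may be given any density.

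## 3. Model checks for stochastic volatility models

The law $R_\theta$ is defined through its predictive densities, so the transformation of Rosenblatt [23] is available. For $d=1$ it gives the residuals
$$
\zeta_i^\theta=\Phi^{-1}\big(R_\theta(z_i\le z\mid\text{past})\big|_{z=z_i}\big),
$$
and for $d>1$ it is applied coordinate by coordinate. For the law $R^*$ we have explicitly
$$
\Phi(\zeta_i)=\Phi(z_i)-n^{-1/2}\phi(z_i)\big(\tfrac12F_{i-1}z_i+\tfrac14\beta H_2(z_i)+\tfrac14\kappa H_3(z_i)\big),
$$
with the same truncation as in (2.9).

**Corollary 3.1.** *(a) Under $P_\theta$, the law of $(\zeta_1^\theta,\dots,\zeta_n^\theta)$ is within $e$ of the standard normal law on $\mathbb R^{nd}$.*

*(b) Let $A$ have standard normal probability $\alpha$. The test that rejects $\theta\in\Theta_0$ if $\zeta^\theta\in A$ for all $\theta\in\Theta_0$ has level at most $\alpha+e$.*

*(c) For a simple null hypothesis and any mixture of alternatives, the level-$\alpha$ Neyman–Pearson test computed from $\hat f$ has true level at most $\alpha+e$. Its power is at least that of any test of true level $\alpha-e$, less $2e$.*

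Thus any diagnostic for independent normal variables can be applied to a model with latent volatility, with its usual critical values. No limit theorem for the particular statistic is needed.

One may ask whether the corrections in (2.9) matter, or equivalently whether data can distinguish a diffusion from the GARCH model that approximates it. Let $V$ start at $m_0$ and put
$$
J=\int_0^1\Big(\frac38\beta^2+\frac32\kappa^2+\frac{h_1^2+2h_2^2}{8\kappa^2}\Big)(V_t)\,dt .
$$

**Theorem 3.2.** *Under Assumption 2.6, $P$ and $P^{\mathrm G}$ are mutually contiguous. Under $P^{\mathrm G}$,*
$$
\log\frac{dP}{dP^{\mathrm G}}\ \xrightarrow{\ \mathcal L\ }\ \sqrt J\,Z-\frac J2,
$$
*where $Z$ is standard normal and independent of $V$. In particular,*
$$
\tfrac12\|P-P^{\mathrm G}\|_1\to\mathbb E\big[2\Phi(\sqrt J/2)-1\big]\in(0,1).
$$

The GARCH likelihood therefore remains wrong by an amount of order one, however fine the sampling. Yet no test separates the two mechanisms consistently on a fixed time span.

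**Remark 3.3.** Wang [26] and Brown, Wang and Zhao [9] compare a multiplicative GARCH model and its diffusion limit as statistical experiments. Theorem 3.2 concerns a different question, the distance between the two laws at the same parameter value.

## 4. Examples

*Log-normal volatility.* Let $\sigma=e^{V/2}$, where $V$ is a mean-reverting Ornstein–Uhlenbeck process with constant $\beta$ and $\eta>0$, and let $\mu$ be affine in $\sigma^2$. Take $\mathcal D=\{|v|\le\frac\delta2\log(1/\Delta)\}$ and $K=\Delta^{-\delta}$. The exit probability is at most $Cn\exp(-c\log^2\Delta)$. Hence the error in (2.7) is $O(n\Delta^k)$ for every $k$, and any time span that is polynomial in $1/\Delta$ is covered.

*The Heston model.* Assume $|\rho|<1$ and $2b\bar v\ge\xi^2$ in (1.2), so that Remark 2.8 applies. Then
$$
\beta=\rho\xi e^{-v/2},\qquad \kappa=\xi\sqrt{(1-\rho^2)/2}\;e^{-v/2},\qquad h_1=-\tfrac32\kappa\beta,\qquad h_2=-\tfrac76\kappa^2 .
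$$
Formulas (2.8) and (2.9) give the likelihood from returns alone, and
$$
J=\xi^2\Big(\frac{21}{32}\rho^2+\frac{265}{288}(1-\rho^2)\Big)\int_0^1\sigma_t^{-2}\,dt .
$$

*GARCH(1,1).* For Nelson's diffusion [20] we have $\mu=\beta=0$ and constant $\kappa$. The law $P^{\mathrm G}$ is then Bollerslev's model [7] with ARCH coefficient $\alpha_1=\kappa/\sqrt n$, and $J=\frac{29}{18}n\alpha_1^2$. The best level-$\alpha$ test between the two models has limiting power $\Phi(\sqrt J-\Phi^{-1}(1-\alpha))$. Kurtosis of the residuals accounts for $27/29$ of $J$.

*Several assets.* Let $V$ be the matrix logarithm of $\Sigma$. Then $I$ is positive definite, so Remark 2.4 covers every smooth, non-explosive, elliptic diffusion model for prices and their covariance matrix.

## 5. Conclusion

Latent volatility does not prevent a closed-form likelihood. At high frequency, the law of the prices and the conditional law of volatility are given to any order by a recursion of fixed dimension. This makes likelihood inference and residual-based model checks available with explicit error bounds.

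The condition on $I$ excludes models with several volatility factors for a single asset. Jumps and microstructure noise are not covered either. We have not studied the numerical size of the constants, nor the power of particular choices of $A$ in Corollary 3.1(b).

## Appendix

Put $\varepsilon=\Delta^{1/4}$. In A.1 and A.2, constants $C$ depend only on $(k,d,p)$, and $x\lesssim y$ means $x\le CK^Cy$. Only finitely many such factors occur. We choose $\delta$ and $\Delta_0$ at the end so that each of them is at most $\varepsilon^{-1/20}$.

### A.1. Two lemmas

The first lemma is a version of the classical small-time expansion [2, 5]. We prove it because we need its dependence on $K$.

**Lemma A.1.** *Let $M\ge2$, let $N$ be large enough in terms of $M$, and let $(x,m)$ be within $1/(2K)$ of $\mathcal D$. There are polynomials $Q_{j\alpha}$ such that, for all $u$, the law of $(z,g)$ in (2.1) is at distance $\lesssim(|u|+\sqrt\Delta)^{M+1}$ from (2.2).*

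*The polynomial $Q_{j\alpha}$ has degree at most $3j+2|\alpha|$, the parity of $j$, and coefficients $\lesssim1$. We have $Q_{00}=1$, all others are centred under $\phi(z)\phi(g)$, and $\bar Q_{0e_l}(z,0)=S_l(z)$.*

*Proof.* Suppose first that $|u|\le1/(4K)$, and put $y_0=(x,m+u)$. Using a smooth cutoff, modify the drift and diffusion matrix outside the ball of radius $1/(8K)$ around $y_0$, so that ellipticity and the derivative bounds hold globally with $CK^C$ in place of $K$. By the exponential martingale inequality, this changes the transition law by $\lesssim\Delta^{(M+1)/2}$.

Let $c_0$ be the diffusion matrix at the start, $s$ the elapsed time and $w=(y-y_0)/\sqrt s$. Taylor expansion writes the adjoint generator as $L^*=s^{-1}\sum_{l\ge0}s^{l/2}L_l^*$. Each $L_l^*$ is an operator in $w$, in divergence form, with polynomial coefficients. On polynomial multiples of $\phi_{c_0}$ it raises the degree by at most $l+2$ and changes parity by $l$.

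The operator $\mathcal Af=\frac12\nabla\cdot(c_0\nabla f+wf)$ has eigenvalue $-r/2$ on derivatives of $\phi_{c_0}$ of order $r$. Hence $Q_0=1$ and
$$
\big(\tfrac j2-\mathcal A\big)(\phi_{c_0}Q_j)=\sum_{l=1}^jL_l^*(\phi_{c_0}Q_{j-l}),\qquad j\ge1,
$$
define centred polynomials $Q_j$, of degree at most $3j$ and with the parity of $j$. By construction,
$$
q_s(y)=s^{-(d+p)/2}\sum_{j\le M}s^{j/2}(\phi_{c_0}Q_j)(w)
$$
satisfies $\|(\partial_s-L^*)q_s\|_1\lesssim s^{(M-1)/2}$, and $q_s$ tends weakly to $\delta_{y_0}$ as $s\to0$.

Let $\psi_s$ solve the backward equation with a smooth, compactly supported terminal value bounded by one. Then $|\psi_s|\le1$ and $\frac d{ds}\int\psi_sq_s=\int\psi_s(\partial_s-L^*)q_s$. Integrating over $(0,\Delta]$ shows that $q_\Delta$ is at distance $\lesssim\Delta^{(M+1)/2}$ from the transition law.

Now pass to the variables $(z,g)$ and apply Taylor's formula in $L^1$, in $u$ and in the drift shift of order $\sqrt\Delta$. A derivative in $u$ raises the degree by at most two and preserves parity. A shift derivative raises it by at most one and reverses parity. Total mass is preserved term by term. At $\Delta=0$ the law of $z$ is centred normal with covariance $\sigma^{-1}\Sigma(t,x,m+u)\sigma^{-\top}$, which identifies $\bar Q_{0e_l}(z,0)$.

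For $|u|>1/(4K)$ the bound is trivial, since (2.2) has norm $\lesssim(1+|u|)^M$. ∎

**Lemma A.2.** *Let $x_i$ be adapted vectors with $x_0=0$, let $\|\cdot\|_i$ be predictable Euclidean norms, let $\gamma_i\in(0,1]$ be deterministic, and let $q$ be an even integer. Suppose that, for predictable $\vartheta_i\ge0$,*
$$
\|\mathbb E_{i-1}x_i\|_i\le(1-\gamma_i)\|x_{i-1}\|_{i-1}+\gamma_i\vartheta_i,\qquad
\mathbb E_{i-1}\|x_i-\mathbb E_{i-1}x_i\|_i^q\le\gamma_i^{q/2}\vartheta_i^q .
$$
*Then $\mathbb E\|x_i\|_i^q\le C_q\max_{j\le i}\mathbb E\vartheta_j^q$.*

*Proof.* Put $y=\|\mathbb E_{i-1}x_i\|_i$. In the Taylor expansion of $\|\cdot\|^q$ around the conditional mean, the linear term has expectation zero. With Young's inequality,
$$
\mathbb E_{i-1}\|x_i\|_i^q\le y^q+C_q\big(y^{q-2}\gamma_i\vartheta_i^2+\gamma_i^{q/2}\vartheta_i^q\big)\le(1+\gamma_i/2)\,y^q+C_q\gamma_i\vartheta_i^q .
$$
By convexity, $y^q\le(1-\gamma_i)\|x_{i-1}\|_{i-1}^q+\gamma_i\vartheta_i^q$. Thus
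$$
\mathbb E\|x_i\|_i^q\le(1-\gamma_i/2)\,\mathbb E\|x_{i-1}\|_{i-1}^q+C_q\gamma_i\,\mathbb E\vartheta_i^q,
$$
and induction finishes the proof. ∎

### A.2. Proof of Theorem 2.2

Let $|a|_\Pi$ be the norm (2.6) without the factors $\Delta^{-|\alpha|/20}$. We use three elementary facts.

- **(N1)** The measure $a(-\nabla)\phi_\Pi$ has Laplace transform $a(\lambda)e^{\lambda^\top\Pi\lambda/2}$. Its density with respect to $\phi_\Pi$ has $L^2(\phi_\Pi)$-norm $|a|_\Pi$, by orthogonality of the Hermite polynomials.
- **(N2)** Substituting $Us$ for $s$ multiplies the norm of the homogeneous part of degree $r$ by at most $\|U\|^r$. Indeed, this norm is a multiple of the Euclidean norm of the coefficient tensor.
- **(N3)** On polynomials of bounded degree with the norm (2.6), multiplication by $s_l$ has norm at most $C\varepsilon^{-1/10}$, and $\partial/\partial s_l$ has norm at most $C\varepsilon^{1/10}$.

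**Step 1: the size of $\Pi_i$.** Choose $\bar K\ge K$ with $\bar K\lesssim1$ such that the eigenvalues of $I$ and $\Gamma$ lie in $[1/\bar K,\bar K]$. Put $\varrho_i^2=\min(i\Delta,\sqrt\Delta)$ if $\Pi_0=0$, and $\varrho_i^2=\sqrt\Delta$ otherwise. For $i\le\tau$,
$$
\Pi_{i-1}-\bar K\Pi_{i-1}^2+\Delta/\bar K\ \le\ \Pi_i\ \le\ \Pi_{i-1}-\Pi_{i-1}^2/\bar K+\bar K\Delta .
$$
The scalar functions on both sides increase on $[0,\bar K\sqrt\Delta]$. Induction on the extreme eigenvalues therefore gives
$$
\varrho_i^2/(2\bar K)\le\Pi_i\le\bar K\varrho_i^2 . \tag{A.1}
$$

In Steps 2 and 3, fix $i\ge1$ with $i\le\tau$. Drop the index $i-1$ and write $+$ for the index $i$. Put $\varrho=\varrho_i$ and $\omega=\sqrt\Delta/\varrho$, so that
$$
\varrho\le\varepsilon\le\omega\le1 .
$$
Since $\Pi\le2\Pi_+$, fact (N2) gives $\|a\|_{\Pi_+}\le C$.

**Step 2: the operator $\mathcal T_z$.** Use the variable $s=\Pi_+^{1/2}\lambda$. By (A.1), up to factors $\lesssim1$, the operator $\Pi\lambda+\nabla$ has size $\varrho$, the argument $\sqrt\Delta\,\eta^\top\lambda$ has size $\omega$, and the two terms of $E_z$ have sizes $\varrho$ and $\varrho^2$. Also $\sqrt\Delta=\varrho\omega$. Multiplying out (2.4) gives a finite sum
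$$
\mathcal T_z=\mathrm{Id}+\sum_{l\ge1,\ l'\ge0}\varrho^l\omega^{l'}\,\mathcal T_{ll'}(z).
$$
By the degree bound in Lemma A.1, $\mathcal T_{ll'}$ is a polynomial of degree at most $3l$ in $s$ and $\nabla_s$, with coefficients $\lesssim(1+|z|)^C$. By (N3), its norm is $\lesssim\varepsilon^{-3l/10}(1+|z|)^C$.

The only term with $l+l'=1$ is
$$
S(z)^\top(\Pi\lambda+\nabla)-\lambda^\top\Pi S(z)=S(z)^\top\nabla .
$$
It lowers the degree, so its norm is $\lesssim\varrho\,\varepsilon^{1/10}(1+|z|)^2$. For $l+l'\ge2$ we have $\varrho^l\omega^{l'}\le\omega\,\varepsilon^{\max(1,l-1)}$. Hence
$$
\|\mathcal T_za-a\|_{\Pi_+}\lesssim\omega\,\varepsilon^{1/10}(1+|z|)^C. \tag{A.2}
$$

Now integrate against $\phi(z)$. The first-order term is centred. Among the terms with $l+l'=2$, those that come from $\mathcal S_z$ alone are centred as well:

- the terms $\bar Q_{10}(z,0)$ and $\bar Q_{0\alpha}(z,0)$ with $|\alpha|=2$ are centred by Lemma A.1;
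- the part of $\bar Q_{0\alpha}(z,w)$ with $|\alpha|=1$ that is linear in $w$ is odd in $z$.

The remaining terms with $l+l'=2$ are
$$
-(\lambda^\top\Pi S)\,S^\top(\Pi\lambda+\nabla)+\tfrac12(\lambda^\top\Pi S)^2+\tfrac12\lambda^\top\Pi I\Pi\lambda,
$$
and their mean is $-(I\Pi\lambda)^\top\nabla$.

For $l+l'\ge3$ we have $\varrho^l\omega^{l'}\le\omega^2\varepsilon^{\max(1,l-2)}$, and $\max(1,l-2)-3l/10\ge1/10$. Put $\tilde a(\lambda)=a(\lambda-I\Pi\lambda)$. It differs from $a-(I\Pi\lambda)^\top\nabla a$ by $\lesssim\varrho^4$ in norm. Therefore
$$
\Big\|\int\mathcal T_za\,\phi(z)\,dz-\tilde a\Big\|_{\Pi_+}\lesssim\omega^2\varepsilon^{1/10}. \tag{A.3}
$$

Passing from $a$ standardised by $\Pi$ to $\tilde a$ standardised by $\Pi_+$ is the substitution $s\mapsto Us$, where $U=\Pi^{1/2}(\mathrm{Id}-I\Pi)\Pi_+^{-1/2}$. Since $0\le\Pi^{1/2}I\Pi^{1/2}\le\mathrm{Id}$,
$$
(\mathrm{Id}-\Pi I)\,\Pi\,(\mathrm{Id}-I\Pi)\le\Pi-\Pi I\Pi=\Pi_+-\Delta\Gamma .
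$$
With (A.1) this gives $\|U\|^2\le1-\omega^2/\bar K^2$. As $a(0)=1$, fact (N2) yields the contraction
$$
\|\tilde a-1\|_{\Pi_+}\le(1-\gamma)\|a-1\|_\Pi,\qquad\gamma=\omega^2/(2\bar K^2). \tag{A.4}
$$
If $\Pi=0$, then $a=\tilde a=1$ and (A.4) is trivial.

Finally, $\int\ell_i\phi=1$ by Lemma A.1, and $|\ell_i(z)-1|\le\varepsilon^{1/20}(1+|z|)^C$ by (A.2). So Gaussian integrals of polynomials over $\{\ell_i<1/2\}$ are smaller than any power of $\Delta$. The same holds for $c_i-1$.

**Step 3: the error of one step.** Give $u=V-m$ the signed law $a(-\nabla)\phi_\Pi$ and take one step of the diffusion. Let $\Lambda$ be the resulting signed law of $z$ and
$$
u_+=V_+-m_+=u+\sqrt\Delta\,\eta g-\Pi S(z).
$$
We claim that
$$
\Big\|\Lambda-c_i^{-1}\phi(z)\big(\ell_i(z)\vee\tfrac12\big)\;a_+(-\nabla)\phi_{\Pi_+}(u_+)\Big\|_1\le C\Delta^k. \tag{A.5}
$$

Replacing the transition by (2.2) costs $\lesssim\varepsilon^{M+1}$, by Lemma A.1, (N1) and the Cauchy–Schwarz inequality. After this replacement, Gaussian integration in $g$ and $u$ gives the Laplace transform in $u_+$ exactly. It equals
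$$
\phi(z)\,e^{\lambda^\top\Pi_+\lambda/2}\,e^{E_z(\lambda)}\,\mathcal S_za(\lambda).
$$

Replacing $e^{E_z}$ by its Taylor polynomial leaves the remainder
$$
\frac1{M!}\int_0^1(1-t)^ME_z^{M+1}e^{tE_z}\,dt .
$$
Here $e^{tE_z+\lambda^\top\Pi_+\lambda/2}$ is the transform of a normal law with covariance at least $\Pi_+$. By (N1) and (N2), the corresponding measure has norm at most $|E_z^{M+1}\mathcal S_za|_{\Pi_+}\lesssim\varepsilon^{M+1}(1+|z|)^C$.

Truncating $\mathcal T_za$ at degree $D$ costs at most $\varepsilon^{(D+1)/10}\|\mathcal T_za\|_{\Pi_+}$, by (N1) and (2.6). The safeguards cost less than any power of $\Delta$. Integrating over $z$, and using $M=4k$ and $D=40k$, we obtain (A.5).

**Step 4: stability under $R$.** Apply Lemma A.2 to $x_i=(a_i-1)1_{\{\tau\ge i\}}$ with the predictable norms $\|\cdot\|_{\Pi_i}$.

Under $R$, the factor $\ell_i$ in the density of $z_i$ cancels the denominator in (2.5). On $\{\tau\ge i\}$, therefore,
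$$
\mathbb E_{i-1}a_i=\Big[\int\mathcal T_za_{i-1}\,\phi(z)\,dz\Big]_D,
$$
up to an error smaller than any power of $\Delta$. Truncation is an orthogonal projection that fixes $\tilde a$. So (A.3) and (A.4) give the first condition of the lemma with $\vartheta_i\lesssim\varepsilon^{1/10}$.

Moreover,
$$
\|a_i-a_{i-1}\|_{\Pi_i}\le C\,\|\mathcal T_{z_i}a_{i-1}-a_{i-1}\|_{\Pi_i}.
$$
For $\ell_i\ge1/2$ this follows from (2.5). For $\ell_i<1/2$ the norm on the right is at least $1/2$, while the left side is bounded. Thus (A.2) gives the second condition.

Taking $q=80k$ and $\vartheta_i=\varepsilon^{1/20}$, Markov's inequality yields
$$
R\big(\tau\le n,\ \|a_\tau\|_{\Pi_\tau}>2\big)\le Cn\Delta^k. \tag{A.6}
$$

**Step 5: adding up.** Let $\mathsf P_i$ be the true law of $(X_\Delta,\dots,X_{i\Delta},V_{i\Delta})$, restricted to $\{\tau\ge i\}$. Let $\mathsf R_i$ be the signed measure built in the same way from $R$ and $\pi_i$. Write $\|\mathsf P_i-\mathsf R_i\|_1=e_i'+e_i''$, splitting according to whether $\tau=i$ or $\tau>i$.

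A Markov kernel does not increase the total variation norm. Hence (A.5) gives $e'_{i+1}+e''_{i+1}\le e''_i+C\Delta^k$. Since $\mathsf P_0=\mathsf R_0$,
$$
\sum_{l\le i}e_l'+e_i''\le Ci\Delta^k. \tag{A.7}
$$
Each $\pi_i$ has total mass one. So the laws of the data stopped at $\tau$ differ by at most $Cn\Delta^k$ under $P$ and $R$. On $\{\tau>i\}$ we have $\|\pi_i\|_1\le2$, so the filter error in the theorem is at most $3e_i''$.

On $\{\tau\le n,\ \|a_\tau\|_{\Pi_\tau}\le2\}$, the point $(X_{\tau\Delta},m_\tau)$ is farther than $1/(2K)$ from $\mathcal D$. By (A.1) and (N1), all but $C\Delta^k$ of the variation of $\pi_\tau$ then lies on values $v$ with $(X_{\tau\Delta},v)\notin\mathcal D$. By (A.7), this event has $R$-probability at most $Cn\Delta^k$ plus the exit probability in (2.7).

Together with (A.6), this bounds $R(\tau\le n)$, and hence $P(\tau\le n)$, by the same expression. Adding these two probabilities to the distance between the stopped laws proves (2.7). ∎

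### A.3. Proof of Theorem 2.7

Fix a small $\delta'>0$ and put $L=n^{\delta'}$. Write $\mathcal O(\varepsilon^j)$ for a quantity bounded by $CL^C\varepsilon^j$, where the exponent $C$ does not depend on $\delta'$.

Under $P^{\mathrm G}$ and $R^*$ we have $\mathbb E_{i-1}z_i=0$ and $|\mathbb E_{i-1}H_2(z_i)|\le\varepsilon$. Apply Lemma A.2 with $\gamma_i=\varepsilon^2\inf\kappa$, first to $G$ and then to $F$. It shows that all moments of $F_i$ and $G_i$ are bounded uniformly in $i$ and $n$. Hence $|F_i|\vee|G_i|\le L$ for all $i$, except with probability $O(n^{-1})$. We now call a step regular if this inequality holds.

Write $V=m+\varepsilon y$. As approximate filter for $y$ we take the signed measure $\pi$ with Laplace transform $e^{\kappa\lambda^2}(1+\varepsilon A(\lambda))$, where
$$
A(\lambda)=(F-\kappa)\lambda+G\lambda^2+h_3\lambda^3,\qquad h_3=\tfrac29\kappa^2+\tfrac43\kappa\kappa' .
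$$
At time zero it is within $O(\varepsilon)$ of the true law. After dividing $X$ by $e^{m/2}$, Lemma A.1 applies with a constant $K$ that is independent of $m$. We use it with $M=5$.

**Step 1: matching coefficients.** Fix a regular step, and put
$$
m^\circ=m+\varepsilon^4\nu+\varepsilon^2(\beta z+\kappa H_2(z)),\qquad
y^\circ=\frac{V_+-m^\circ}{\varepsilon}=y+\varepsilon(\eta g-\kappa H_2(z)).
$$
We compare two signed laws of $(z,y^\circ)$. The law $\Lambda$ comes from $\pi$ and one step of the diffusion. The law $\Lambda^*$ draws $z$ from $\phi(1+\varepsilon^2B)$ and then $V_+$ from the updated filter.

By Taylor's formula, as in Step 3 of A.2, each of them equals $\phi(z)\phi_{2\kappa}(y^\circ)$ times a sum $\sum_{j\le4}\varepsilon^j\cdot\text{polynomial}$, up to $\mathcal O(\varepsilon^5)$ in norm. We claim:

1. the two expansions agree up to order $\varepsilon^2$;
2. their $y^\circ$-marginals agree up to order $\varepsilon^3$.

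The polynomials do not depend on $\varepsilon$, so it suffices to expand the Laplace transforms in $y^\circ$ formally. We divide these by $\phi(z)e^{\kappa\lambda^2}$ and write $H_j$ for $H_j(z)$.

By (2.8), $m_+=m^\circ+\varepsilon^4\chi(z)+O(\varepsilon^6)$ for a centred polynomial $\chi$. So the transform of $\Lambda^*$ is
$$
\begin{aligned}
1+\varepsilon A&+\varepsilon^2\big\{B+\lambda GH_2+\lambda^2\big((h_1+\kappa'\beta)z+(h_2+\kappa\kappa')H_2\big)\big\}\\
&+\varepsilon^3\big\{-\kappa F\lambda-2\kappa G\lambda^2+\text{terms centred in }z\big\}+O(\varepsilon^4).
\end{aligned} \tag{A.8}
$$

For $\Lambda$, let $(w_1,w_2)$ be the variables (2.1) with base point $v=m+\varepsilon y$ and $u=0$. They have density $\phi(w_1)\phi(w_2)(1+\varepsilon^2Q_{10}+O(\varepsilon^4))$. The cubic $Q_{10}$ is odd and the drift has been removed, so $Q_{10}$ is orthogonal to all polynomials of degree at most two. Itô's formula gives $\mathbb Ew_1^3=\frac32\beta(v)\varepsilon^2+O(\varepsilon^4)$. Thus the projection of $Q_{10}$ on functions of $w_1$ is $\frac14\beta(v)H_3(w_1)$. Further,
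$$
z=e^{\varepsilon y/2}w_1+O(\varepsilon^3),\qquad
y^\circ-y=\varepsilon\big(\beta(v)w_1+\eta(v)w_2-\beta z-\kappa H_2(z)\big)+O(\varepsilon^4).
$$
When we integrate against $e^{\lambda y}\pi(dy)$, the following replacements hold to leading order, with $\dot A=dA/d\lambda$:
$$
y\to2\kappa\lambda,\qquad y^2\to2\kappa+4\kappa^2\lambda^2,\qquad y-2\kappa\lambda\to\varepsilon\dot A. \tag{A.9}
$$

*Claim 1.* Up to $O(\varepsilon^3)$, the density of $z$ given $y$ is
$$
\phi(z)\Big\{1+\tfrac12\varepsilon yH_2+\varepsilon^2\big(\tfrac14y^2H_2+\tfrac18y^2H_4+\tfrac14\beta H_3\big)\Big\},
$$
and
$$
\mathbb E\big[e^{\lambda(y^\circ-y)}\mid y,z\big]=1-\varepsilon\kappa\lambda H_2+\varepsilon^2\big\{\lambda y(\beta'-\tfrac12\beta)z+\kappa^2\lambda^2(1+\tfrac12H_2^2)\big\}.
$$
Multiply the two expressions, and use (A.9) and $H_2^2=H_4+4H_2+2$. The result is
$$
1+\varepsilon A+\varepsilon^2\Big\{\tfrac12(\dot A+\kappa)H_2+\tfrac14\beta H_3+\tfrac14\kappa H_4+\lambda^2\big(\kappa(2\beta'-\beta)z-\kappa^2H_2\big)\Big\}.
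$$
This agrees with (A.8), because
$$
\tfrac12(\dot A+\kappa)=\tfrac12F+G\lambda+\tfrac32h_3\lambda^2,\qquad h_1+\kappa'\beta=\kappa(2\beta'-\beta),\qquad h_2+\kappa\kappa'=\tfrac32h_3-\kappa^2 .
$$

*Claim 2.* Write $y^\circ-y=\varepsilon d_1+\varepsilon^2d_2+\varepsilon^3d_3+O(\varepsilon^4)$, where
$$
d_1=\eta w_2-\kappa H_2(w_1),\qquad d_2=y\big((\beta'-\tfrac12\beta)w_1+\eta'w_2-\kappa w_1^2\big),
$$
and $d_3$ is $-\frac12\kappa y^2w_1^2$ plus a linear function of $(w_1,w_2)$. The term $Q_{10}$ is orthogonal to $1$ and $d_1$, so it does not contribute up to order $\varepsilon^3$. Given $y$, the Gaussian moments are
$$
\mathbb Ed_1=0,\qquad \mathbb Ed_2=-\kappa y,\qquad \mathbb Ed_3=-\tfrac12\kappa y^2,
$$
$$
\mathbb Ed_1^2=4\kappa^2,\qquad \mathbb Ed_1d_2=2\kappa(\kappa+\kappa')y,\qquad \mathbb Ed_1^3=-8\kappa^3 .
$$
Hence, up to $O(\varepsilon^4)$,
$$
\mathbb E\big[e^{\lambda(y^\circ-y)}\mid y\big]=1-\varepsilon^2\kappa\lambda(y-2\kappa\lambda)+\varepsilon^3\big\{-\tfrac12\kappa\lambda y^2+2\kappa(\kappa+\kappa')\lambda^2y-\tfrac43\kappa^3\lambda^3\big\}.
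$$
By (A.9), the marginal transform is
$$
1+\varepsilon A+\varepsilon^3\big\{-\kappa\lambda\dot A-\kappa^2\lambda+(\tfrac23\kappa^3+4\kappa^2\kappa')\lambda^3\big\}.
$$
By the choice of $h_3$, the bracket equals $-\kappa F\lambda-2\kappa G\lambda^2$. This is what integrating (A.8) against $\phi(z)$ gives.

**Step 2: absorbing the remainder.** Put $\varphi(z,y)=\phi(z)\phi_{2\kappa}(y)$. By Step 1,
$$
\Lambda^*-\Lambda=\varphi\,(\varepsilon^3Y_3+\varepsilon^4Y_4)+\mathcal O(\varepsilon^5),
$$
where $Y_3(z,y)$ and $Y_4(z,y)$ are polynomials with coefficients $\mathcal O(1)$. Here $Y_3$ is centred in $z$ for each $y$, and $\iint Y_4\varphi=0$. This error is too large to be summed over $n$ steps, so we absorb it in the transition.

Adding $\varepsilon^3Y_3(z,y)$ to the sum in (2.2) changes $\Lambda$ by $\varphi(\varepsilon^3Y_3+\varepsilon^4Y')+\mathcal O(\varepsilon^5)$, for a polynomial $Y'$ with $\iint Y'\varphi=0$. Write
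$$
Y_4-Y'=Y''(z,y)+\bar Y(y),
$$
with $Y''$ centred in $z$. Then $\bar Y$ is centred under $\phi_{2\kappa}$. So there is a polynomial $\psi$ with $-\eta\,(\psi\phi_{2\kappa})'=\bar Y\phi_{2\kappa}$.

Since $y^\circ=y+\varepsilon(\eta g-\kappa H_2(z))$, adding $\varepsilon^3\psi(y)g$ to the sum in (2.2) changes $\Lambda$ by $\varepsilon^4\varphi\bar Y+\mathcal O(\varepsilon^5)$. We therefore add
$$
\varepsilon^3\big(Y_3+\varepsilon Y''+\psi(y)g\big),
$$
which is centred in $(z,g)$. We restrict the result to $|z|,|g|\le L$, where it is positive, and normalise it. For $|y|>L$, and after the first irregular step, we keep the true transition.

This defines a modified Markov kernel, depending on past observations, with two properties:

- At regular steps, it takes $\pi$ to $\Lambda^*$ up to $\mathcal O(\varepsilon^5)$.
- Its squared Hellinger distance from the true kernel is $\mathcal O(\varepsilon^6)$, uniformly in the state.

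For the second property, note that the error in Lemma A.1 is $\mathcal O(\varepsilon^6)$ for $|y|\le L$, and that the sum in (2.2) is at least $1/2$ on the restricted set.

Let $\tilde P$ be the law of the data under the modified kernels. The Hellinger affinity between the two path laws is at least $(1-\mathcal O(\varepsilon^6))^n$, and $n=\varepsilon^{-4}$. Hence $\|P-\tilde P\|_1=\mathcal O(\varepsilon)$. The argument for (A.7) applies to the modified kernels and gives
$$
\|\tilde P-R^*\|_1\le O(\varepsilon)+n\,\mathcal O(\varepsilon^5)=\mathcal O(\varepsilon).
$$
Since $\delta'$ is arbitrary, the theorem follows. ∎

### A.4. Proofs of Theorem 3.2 and Remark 2.8

We work under $P^{\mathrm G}$. By the moment bounds in A.3, the truncation of $F$ is negligible, and
$$
\log\frac{dR^*}{dP^{\mathrm G}}=\varepsilon^2\sum_{i\le n}B_i(z_i)-\frac1{2n}\sum_{i\le n}\Big(\tfrac12F_{i-1}^2+\tfrac38\beta^2+\tfrac32\kappa^2\Big)+o_P(1).
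$$
Put $\Xi_i=F_i^2/(2\kappa(m_i))+G_i^2/(4\kappa(m_i)^2)$. By (2.8),
$$
\mathbb E_{i-1}(\Xi_i-\Xi_{i-1})=\varepsilon^2\Big(\frac{h_1^2+2h_2^2}{4\kappa^2}-F_{i-1}^2\Big)+O(\varepsilon^3).
$$
The remainder is bounded in every $L^q$, and the martingale differences of $\Xi$ are $O(\varepsilon)$ in the same sense. Sum over $i$, multiply by $\varepsilon^2$ and use Doob's inequality. Uniformly in $t$,
$$
\frac1n\sum_{i\le nt}\Big(F_{i-1}^2-\frac{h_1^2+2h_2^2}{4\kappa^2}\Big)=o_P(1).
$$
The same argument, applied to the recursion for $F$ itself, gives $n^{-1}\sum_{i\le nt}\kappa F_{i-1}=o_P(1)$. Up to negligible terms, this last sum is the predictable covariation of the two components of
$$
\Big(m_{\lfloor nt\rfloor},\ \varepsilon^2\sum_{i\le nt}B_i(z_i)\Big).
$$

We use the diffusion approximation theorem [12, Theorem 7.4.1]. It states that processes with negligible jumps converge in law to a diffusion if their drift and covariation are uniformly close to the integrals of its coefficients along the path, provided these coefficients are continuous and its martingale problem is well posed.

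Here the limiting coefficients are Lipschitz and the diffusion matrix is diagonal. So the pair converges to $V$ together with an integral against a Brownian motion independent of $V$, whose quadratic variation at time one is $J$. Hence $\log dR^*/dP^{\mathrm G}$ converges in law to $\sqrt JZ-J/2$. By Theorem 2.7, so does $\log dP/dP^{\mathrm G}$.

The exponential of the limit is positive and has mean one, so Le Cam's first lemma gives mutual contiguity. The limit of the distance follows from $\frac12\|P-P^{\mathrm G}\|_1=\mathbb E^{\mathrm G}(1-dP/dP^{\mathrm G})_+$.

For Remark 2.8, modify the coefficients outside $[-A,A]$ so that Assumption 2.6 holds. For large $n$, this changes each of the three laws by at most twice the probability that $V$, or $m$, leaves $[-A,A]$. In the modified model, $m$ converges in law to $V$ under $P^{\mathrm G}$. It does so under $R^*$ as well, by Le Cam's third lemma and the independence of $Z$ and $V$. As $V$ does not explode, these exit probabilities vanish when $n\to\infty$ and then $A\to\infty$. ∎

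### A.5. Proofs of the corollaries

For Corollary 2.5(a), the two joint laws of parameter and data are within $e$ of each other, and so are their marginals. The triangle inequality gives the bound $2e$.

For (b), Markov's inequality gives $P_{\theta_0}(|f_\theta-\hat f_\theta|>\vartheta f_{\theta_0})\le e/\vartheta$ for each $\theta$. Outside the union of these events,
$$
f_{\hat\theta}\ge\max_\Theta\hat f_\theta-\vartheta f_{\theta_0}\ge\max_\Theta f_\theta-2\vartheta f_{\theta_0}\ge(1-2\vartheta)\max_\Theta f_\theta .
$$

For Corollary 3.1, the residuals are exactly independent and standard normal under $R_\theta$. This gives (a), and (b) follows at once. A test of true level $\alpha-e$ has level at most $\alpha$ in the approximating model. The Neyman–Pearson lemma in that model then gives (c). ∎

## References

[1] Aït-Sahalia, Y. (2002). Maximum likelihood estimation of discretely sampled diffusions: A closed-form approximation approach. *Econometrica* **70** 223–262.

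[2] Aït-Sahalia, Y. (2008). Closed-form likelihood expansions for multivariate diffusions. *Ann. Statist.* **36** 906–937.

[3] Aït-Sahalia, Y. and Kimmel, R. (2007). Maximum likelihood estimation of stochastic volatility models. *J. Financial Economics* **83** 413–452.

[4] Aït-Sahalia, Y., Li, C. and Li, C.X. (2024). Maximum likelihood estimation of latent Markov models using closed-form approximations. *J. Econometrics* **240**.

[5] Azencott, R. (1984). Densité des diffusions en temps petit: développements asymptotiques. In *Séminaire de Probabilités XVIII*. Berlin: Springer.

[6] Bates, D.S. (2006). Maximum likelihood estimation of latent affine processes. *Rev. Financial Studies* **19** 909–965.

[7] Bollerslev, T. (1986). Generalized autoregressive conditional heteroskedasticity. *J. Econometrics* **31** 307–327.

[8] Bollerslev, T. and Zhou, H. (2002). Estimating stochastic volatility diffusion using conditional moments of integrated volatility. *J. Econometrics* **109** 33–65.

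[9] Brown, L.D., Wang, Y. and Zhao, L.H. (2003). On the statistical equivalence at suitable frequencies of GARCH and stochastic volatility models with the corresponding diffusion model. *Statist. Sinica* **13** 993–1013.

[10] Bull, A.D. (2017). Semimartingale detection and goodness-of-fit tests. *Ann. Statist.* **45** 1254–1283.

[11] Creal, D., Koopman, S.J. and Lucas, A. (2013). Generalized autoregressive score models with applications. *J. Appl. Econometrics* **28** 777–795.

[12] Ethier, S.N. and Kurtz, T.G. (1986). *Markov Processes: Characterization and Convergence*. New York: Wiley.

[13] Genon-Catalot, V., Jeantheau, T. and Larédo, C. (1999). Parameter estimation for discretely observed stochastic volatility models. *Bernoulli* **5** 855–872.

[14] Gloter, A. (2007). Efficient estimation of drift parameters in stochastic volatility models. *Finance Stoch.* **11** 495–519.

[15] Heston, S. (1993). A closed-form solution for options with stochastic volatility with applications to bond and currency options. *Rev. Financial Studies* **6** 327–343.

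[16] Hoffmann, M. (2002). Rate of convergence for parametric estimation in a stochastic volatility model. *Stochastic Process. Appl.* **97** 147–170.

[17] Katzur, R., Bobrovsky, B.Z. and Schuss, Z. (1984). Asymptotic analysis of the optimal filtering problem for one-dimensional diffusions measured in a low noise channel, Part I. *SIAM J. Appl. Math.* **44** 591–604.

[18] Kim, S., Shephard, N. and Chib, S. (1998). Stochastic volatility: Likelihood inference and comparison with ARCH models. *Rev. Econom. Stud.* **65** 361–393.

[19] Livieri, G. and Palmari, G. (2026). Proper-score observation-driven filters: Tracking efficiency, estimation, and continuous-time limits. arXiv:2608.02828.

[20] Nelson, D.B. (1990). ARCH models as diffusion approximations. *J. Econometrics* **45** 7–38.

[21] Nelson, D.B. and Foster, D.P. (1994). Asymptotic filtering theory for univariate ARCH models. *Econometrica* **62** 1–41.

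[22] Picard, J. (1986). Nonlinear filtering of one-dimensional diffusions in the case of a high signal-to-noise ratio. *SIAM J. Appl. Math.* **46** 1098–1125.

[23] Rosenblatt, M. (1952). Remarks on a multivariate transformation. *Ann. Math. Statist.* **23** 470–472.

[24] Sorenson, H.W. and Stubberud, A.R. (1968). Non-linear filtering by approximation of the a posteriori density. *Internat. J. Control* **8** 33–51.

[25] Vetter, M. (2015). Estimation of integrated volatility of volatility with applications to goodness-of-fit testing. *Bernoulli* **21** 2393–2418.

[26] Wang, Y. (2002). Asymptotic nonequivalence of GARCH models and diffusions. *Ann. Statist.* **30** 754–783.
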